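# Plurigenera of varieties of maximal Albanese dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective variety of maximal Albanese dimension and Kodaira dimension $\kappa>0$. We prove that $P_2(X)\ge 2^{\lfloor\kappa/2\rfloor+1}$, and that $P_2(X)\ge 2^\kappa$ if the Albanese map is Galois. For all such $X$ we prove that $P_m(X)\ge (m-1)^\kappa$. The second bound is optimal, and so is the third for odd $m$.

## Introduction

How much of the geometry of a variety is determined by its first few plurigenera? For surfaces the classical answers are due to Castelnuovo and Enriques. In higher dimension, Kawamata [Ka] characterized abelian varieties by $\kappa(X)=0$ and $q(X)=\dim X$. Effective versions were found by Kollár [Ko1, Ko2] and by Ein and Lazarsfeld [EL]. Chen and Hacon [CH1] then proved that $P_1(X)=P_2(X)=1$ and $q(X)=\dim X$ suffice. Equivalently, a variety of maximal Albanese dimension with $\kappa(X)>0$ has $P_2(X)\ge2$.

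This theorem has been extended to Kähler manifolds [PPS] and to quasi-projective varieties [BT]. For projective varieties with $q(X)=\dim X$, the next few values of the plurigenera have also been treated. The cases $P_3=2$ and $P_3=4$ were classified in [HP] and [CH2]. Jiang [J1] showed that $P_2=2$ forces $\kappa=1$, and that $0<P_m\le 2m-2$ for some $m\ge4$ forces $\kappa\le1$. He also found the minimal volume of a variety of general type and maximal Albanese dimension [J2].

In this paper we bound the plurigenera from below, exponentially in the Kodaira dimension. Let $Y$ be the Albanese image of $X$, and put
$$\delta=[\mathbb C(X):\mathbb C(Y)]\,/\,|\mathrm{Aut}(\mathbb C(X)/\mathbb C(Y))|.$$
Thus $\delta$ divides the degree of the Albanese map, and $\delta=1$ exactly when this map is Galois.

**Main Theorem.** *Let $X$ be a smooth projective variety of maximal Albanese dimension with $\kappa=\kappa(X)>0$. Then:*

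*a. $P_2(X)\ge 2^{\lfloor\kappa/2\rfloor+1}$.*

*b. $P_m(X)\ge m^\kappa/\delta$ for every even $m\ge2$. If $\chi(\omega_X)>0$, the factor $\delta$ may be omitted.*

*c. $P_m(X)\ge (m-1)^\kappa$ for every $m\ge2$.*

Part (a) contains the theorem of Chen and Hacon. When the Albanese map is Galois, (b) and (c) give $P_m(X)\ge(2\lfloor m/2\rfloor)^\kappa$, and equality occurs for all $m\geq 2$ and all $0<\kappa<\dim X$ (Example 4.4). In particular $P_3(X)\ge2^\kappa$ holds with no extra hypothesis and is optimal. One expects that $P_2(X)\ge2^\kappa$ always. We do not prove this when $\chi(\omega_X)=0$ and $\delta>1$; there we obtain only (a) and $P_2(X)\ge 2^\kappa/\delta$.

The case $\chi(\omega_X)>0$ is an easy Castelnuovo type estimate for the continuous rank studied in [BPS], and we claim no novelty for it. The difficulty is that $\chi(\omega_X)$ may vanish [EL], in which case twisted canonical forms see only proper quotients of the Albanese variety. We therefore construct bicanonical forms by restricting canonical forms on an iterated fibre product to its diagonal. We count them with a Brunn–Minkowski inequality for vector valued linear series. The method draws on Viehweg's fibre product trick [V], Pardini's covering trick [P] and the decomposition theorem of Chen and Jiang [CJ].

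## Conventions and Notations

(0.1) We work over $\mathbb C$. Quoted results are applied to geometric generic fibres by the Lefschetz principle. Covers are taken up to birational equivalence, and a form is *regular* if it is so on a smooth projective model. Pull-backs are often omitted.

(0.2) For an abelian variety $A$ we write $\hat A=\mathrm{Pic}^0(A)$, and $\hat A[d]$ for its $d$-torsion.

(0.3) Let $b:X\to B$ be a morphism to an abelian variety. For a line bundle $M$ on $X$, put $h_b(M)=\min_{P\in\hat B}h^0(M\otimes P)$. This is the generic value, and $h_b(M)\le h^0(M)$. We denote by $b_d:X_d\to B$ the base change of $b$ under multiplication by $d$.

## 1. Cohomological Support Loci

A coherent sheaf $\mathcal F$ on $A$ is *M-regular* if $\{P\in \hat A\mid H^j(\mathcal F\otimes P)\ne0\}$ has codimension $>j$ for all $j>0$. We need the following known results.

**Theorem 1.1.** *Let $Z$ be smooth and projective, and let $\pi:Z\to A$ be generically finite onto its image.*

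*a. [GL] $H^j(\omega_Z\otimes P)=0$ for $j>0$ and general $P\in\hat A$.*

*b. [CJ, PPS] $\pi_*\omega_Z$ is a direct sum of sheaves $q^*\mathcal F\otimes Q$, where $q$ is a quotient map of $A$ with connected fibres, $\mathcal F$ is M-regular and $Q\in\hat A$ is torsion.*

*c. [PP] If $\mathcal F$ is M-regular, the spaces $H^0(\mathcal F\otimes P)$, with $P$ in any dense open subset of $\hat A$, together generate $\mathcal F$.*

**Theorem 1.2 ([Ko2, §10]).** *Let $f:Z\to Y$ be a surjective morphism of projective varieties with $Z$ smooth. Let $L\equiv f^*M+\Delta$ be a line bundle, with $(Z,\Delta)$ klt. Then the sheaves $R^jf_*(\omega_Z\otimes L)$ are torsion free. If the $\mathbb Q$-divisor $M$ is nef and big, they have no higher cohomology.*

Let $Y\subset A$ be a subvariety and $\pi:Z\to Y$ a Galois cover with group $G$. By a *branch divisor* we mean a prime divisor of the smooth locus of $Y$ along which the cover ramifies.

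Let $K$ be an abelian subvariety preserving $Y$. Let $G_K$ be the Galois group over $K$ of a component of the general fibre of $Z\to Y/K$, and let $N_K\subset G_K$ be generated by its inertia groups. Both subgroups are normal in $G$. The group $N_K$ is also generated by the inertia groups over the branch divisors that are not $K$-invariant.

For an irreducible representation $\rho$ of $G$, let $K(\rho)$ be the largest abelian subvariety preserving $Y$ and every divisor along which $\rho$ ramifies. Thus $\rho$ is trivial on $N_K$ if and only if $K\subset K(\rho)$.

Call a representation $\theta$ *nondegenerate* if $\theta^{N_K}=0$ for all $K\ne0$ preserving $Y$. For irreducible $\theta$ this means $K(\theta)=0$. Since $N_K$ is computed on a general coset of $K$, nondegeneracy is inherited by the geometric generic fibre of the map from $Z$ to any quotient of $A$. Put $S(\theta)=(\pi_*\omega_Z\otimes\theta)^G$.

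**Lemma 1.3.** *If $\theta$ is nondegenerate, then $S(\theta)$ is M-regular. If moreover $p:A\to J$ is a quotient with connected fibres and $P\in\hat A$ is general modulo $\hat J$, then $p_*(S(\theta)\otimes P)$ is M-regular.*

*Proof.* By Theorem 1.1.b and Krull–Schmidt, $S(\theta)$ is a sum of sheaves $q^*\mathcal F\otimes Q$. Suppose a nonzero summand has $K=\ker q\ne0$. Its support is $Y$, so $K$ preserves $Y$. Let $F$ be a component of the general fibre of $Z\to Y/K$. Restricting to the corresponding coset and applying Serre duality in top degree gives $(H^0(F,Q)\otimes\theta^*)^{G_K}\ne0$. A nonzero section of $Q$ on $F$ vanishes nowhere, so inertia groups act trivially on it. Hence $\theta^{N_K}\ne0$, a contradiction.

For $j>0$, the sheaf $R^jp_*(S(\theta)\otimes P)$ is torsion free on $p(Y)$ by Theorem 1.2. It has rank zero by Theorem 1.1.a, so it vanishes. The support loci of $p_*(S(\theta)\otimes P)$ are therefore the intersections of those of $S(\theta)$ with $P+\hat J$. For general $P$, these have codimension $>j$ in degree $j$. ∎

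**Lemma 1.4.** *Let $\rho$ be irreducible and $K\subset K(\rho)$. There is a torsion point $Q\in\hat A$ with the following property. After enlarging $Z$ so that $Q$ defines a character of $G$, the representation $\rho\otimes Q^{-1}$ is trivial on $G_K$. If $K\neq0$, then $H^0(S(\rho)\otimes P)=0$ for general $P$.*

*Proof.* The local system $\rho$ is defined on a $K$-invariant open set $U\subset Y$. As $U\to U/K$ is a principal $K$-bundle, $\pi_1(K)$ has central image in $\pi_1(U)$. It therefore acts on $\rho$ by a torsion character, and this extends to a torsion character $Q$ of $\pi_1(A)$.

A section of $S(\rho)\otimes P$ restricts on a general coset of $K$ to a vector of sections of $P$ on an étale cover of that coset. It vanishes if $P|_K$ is not torsion. ∎

The next lemma is a form of the continuity of the continuous rank [BPS].

**Lemma 1.5.** *Let $b:X\to B$ and $M$ be as in (0.3), with $X$ smooth and $g=\dim B$. Let $L$ be symmetric and very ample on $B$. For very general $P\in\hat B$,*
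$$h^0(X_d,\,M\otimes P\otimes b_d^*L)\le d^{2g}h_b(M)+O(d^{2g-2}).$$

*Proof.* Without the factor $L$, the left side equals $d^{2g}h_b(M)$. So it suffices to bound the sections on a general member $\Delta$ of $b_d^*|L|$.

Choose a very ample $N$ on $X$ such that $N\otimes(M\otimes P\otimes b^*L)^{-1}$ is globally generated for all $P$. The pull-back of $b^*L$ to $X_d$ is $b_d^*L^{d^2}$. With $n=\dim X$, the number of sections on $\Delta$ is thus at most $h^0(\Delta,N)\le n\,N^{n-1}\cdot\Delta=O(d^{2g-2})$. ∎

**Lemma 1.6.** *Let $x_1,\dots,x_k$ be part of a system of local parameters at a smooth point of a variety, and let $U$ be a finite dimensional space of rational functions. The products $u^jx_1^{s_1}\cdots x_k^{s_k}$, with $u\in U$ and $0\le s_i<j$, span a space of dimension at least $j^k\dim U$.*

*Proof.* Use the lexicographic valuation at the point. As $u$ runs through a basis with distinct values, these products have distinct values. ∎

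## 2. Products of Linear Series

A *weighted space* is a finite dimensional vector space $F$ with an increasing, exhaustive, right continuous filtration $F_{\le t}$ for $t\ge 0$, where $F_{\le0}=0$. The jumps of the filtration are the *weights*. Subspaces and quotients carry the induced filtrations, and weights multiply in tensor products. Put
$$w(F)=\int_0^\infty\dim(F/F_{\le t})\,dt,\qquad \sigma(F)=\int_0^\infty\dim(F/F_{\le t})\,d\sqrt t .$$
These are the sum of the weights and the sum of their square roots. Both are additive in exact sequences, and neither increases under a filtered surjection. We will often use the following consequence.

(∗) Suppose that $R$ has a flag whose graded pieces $R_\alpha$ receive filtered surjections from weighted spaces $E_\alpha$. If $R_\alpha$ is given the quotient weights from $E_\alpha$, then $\sum\sigma(R_\alpha)\ge\sigma(R)$.

Let $\Bbbk\subset\mathbb K$ be fields, $F$ a weighted $\mathbb K$-space, and $V\subset F$ a finite dimensional $\Bbbk$-subspace. Put
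$$\mu(V)=\min_{F_1\subsetneq F}\ \frac{\dim_\Bbbk V/(V\cap F_1)}{w(F/F_1)},$$
where $F_1$ runs over $\mathbb K$-subspaces. This is positive exactly when $V$ spans $F$. Call $V$ *semistable* if the minimum is attained at $F_1=0$, and *stable* if it is attained only there. For semistable $V$ we have $\dim(V\cap F_1)\le\mu(V)w(F_1)$ for all $F_1$.

The function $\dim(V\cap F_1)$ is supermodular in $F_1$, and $w(F_1)$ is submodular. So, as usual, there is a unique Harder–Narasimhan flag $0=F^0\subset F^1\subset\dots\subset F$. The image of $V\cap F^b$ in $F^b/F^{b-1}$ is semistable, and the corresponding slopes $\mu_b$ strictly decrease.

**Theorem 2.1.** *Let $\Bbbk$ be algebraically closed of characteristic zero, and let $x_1,\dots,x_k$ be a transcendence basis of $\mathbb K/\Bbbk$. Let $C$ be the span of the squarefree monomials in the $x_i$. Let $V\subset F$ and $V'\subset F'$ be as above, and let $R$ be a quotient of $F\otimes_{\mathbb K}F'$. Then the image of $CVV'$ in $R$ has dimension over $\Bbbk$ at least*
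$$2^k\sqrt{\mu(V)\mu(V')}\ \sigma(R).$$

*Proof.* The argument follows the slicing proof of the Brunn–Minkowski inequality, by induction on $k$. We may assume that $V$ and $V'$ span. If $k=0$, then $1/\mu(V)$ is at least the largest weight of $F$, and likewise for $V'$. So the bound is at most $\dim R$, as required.

Let $k>0$. We may assume that $\mathbb K$ is finite over $\Bbbk(x_1,\dots,x_k)$. For general $c\in\Bbbk$ there is a discrete valuation ring $\mathcal O$ of $\mathbb K$ with uniformizer $x=x_k-c$, whose residue field has transcendence basis $x_1,\dots,x_{k-1}$. Write $C=C'+xC'$, where $C'$ involves only these variables.

**Step 1. Families.** A *family* in $F$ is an increasing, right continuous collection $(V_s)_{0\le s<1}$ of subspaces of a finite dimensional $\Bbbk$-subspace of $F$. Put $|V_\bullet|=\int_0^1\dim V_s\,ds$. Define $\mu$ and stability for families using $|\cdot|$ in place of $\dim$. Only finitely many ratios occur in the minimum.

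Extend the index by $V_{s+n}=x^{-n}V_s$ for $n\in\mathbb Z$. Given two families, let $W_t$ be the image in $R$ of $\sum_{s+s'=t}C'V_sV'_{s'}$, and put $|W|=\int_0^1\dim W_t\,dt$. For constant families and $0\le t<1$, the space $W_t$ lies in the image of $CVV'$. So it suffices to prove that the *deficit*
$$2^k\sqrt{\mu(V_\bullet)\mu(V'_\bullet)}\,\sigma(R)-|W|$$
is never positive. We use a second induction, on $\dim F+\dim F'$.

**Step 2. The nonstable case.** Suppose the minimum defining $\mu(V_\bullet)$ is attained at some $F_1\ne0$. The induced families in $F_1$ and $F/F_1$ both have $\mu\ge\mu(V_\bullet)$. Apply the second induction to the image $R_1$ of $F_1\otimes F'$ and to $R/R_1$, and add the results. By (∗) the deficit is $\le0$. The same applies if $V'_\bullet$ is not stable.

**Step 3. Shrinking stable families.** Suppose both families are stable, with slopes $\mu,\mu'>0$. We construct strictly smaller families whose deficit is at least as large.

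Let $\Lambda$ be the $\mathcal O$-lattice generated by the $V_s$ for $0\le s<1$. The lattices $\mathcal OV_s+x\Lambda$ form a chain from $x\Lambda$ to $\Lambda$. Its graded pieces inherit weights from $F$, and the piece at a jump $s$ is spanned by the image of $V_s$. Refining by Harder–Narasimhan flags gives
$$x\Lambda=\Lambda^0\subset\dots\subset\Lambda^p=\Lambda,\qquad 0\le s_1\le\dots\le s_p<1.$$
Here $V^j=V_{s_j}\cap\Lambda^j$ has semistable image in $\Lambda^j/\Lambda^{j-1}$, of slope $\mu_j>0$. The $\mu_j$ strictly decrease among indices with equal $s_j$.

For small $\epsilon>0$ put $\tilde s_j=s_j+\epsilon\mu/\mu_j$. These numbers strictly increase and are less than $1$, and $V_s$ is constant on $[s_j,\tilde s_j]$. Define
$$\tilde V_s=V_s\cap\Lambda^{j(s)},\qquad j(s)=\#\{j\mid\tilde s_j\le s\}.$$
Then
$$|V_\bullet|-|\tilde V_\bullet|=\sum_j(\tilde s_j-s_j)\,\mu_j\,w(\Lambda^j/\Lambda^{j-1})=\epsilon\mu\, w(F).$$
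Stability persists for small $\epsilon$, so $\mu(\tilde V_\bullet)=(1-\epsilon)\mu$. Do the same for $V'_\bullet$ with the same $\epsilon$, and let $\tilde W$ be the new product.

For $\alpha=(j,l,n)$ with $n\in\mathbb Z$, let $M_\alpha$ be the image of $x^{-n}\Lambda^j\otimes\Lambda'^l$ in $R$. Put
$$t_\alpha=s_j+s'_l+n,\qquad \tilde t_\alpha=\tilde s_j+\tilde s'_l+n.$$
Order the triples by $\tilde t_\alpha$, breaking ties lexicographically in $(j,l)$. The partial sums of the $M_\alpha$ form a periodic chain of lattices in $R$. Its graded piece $R_\alpha$ is a quotient of $(\Lambda^j/\Lambda^{j-1})\otimes(\Lambda'^l/\Lambda'^{l-1})$. By (∗), $\sum_{j,l}\sigma(R_{(j,l,0)})\ge\sigma(R)$.

Now $\tilde W_t\subset\sum_{\tilde t_\alpha\le t}M_\alpha$. On the other hand, if $t_\alpha\le t<\tilde t_\alpha$, then $W_t$ contains the image of $x^{-n}C'V^jV'^l$. Induction on $k$ therefore gives
$$\dim W_t-\dim\tilde W_t\ge\sum_{t_\alpha\le t<\tilde t_\alpha}2^{k-1}\sqrt{\mu_j\mu'_l}\ \sigma(R_\alpha).$$
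Integrate over $[0,1)$. The pair $(j,l)$ is counted on a set of length
$$\epsilon(\mu/\mu_j+\mu'/\mu'_l)\ge2\epsilon\sqrt{\mu\mu'/(\mu_j\mu'_l)}.$$
Hence $|W|-|\tilde W|\ge\epsilon\,2^k\sqrt{\mu\mu'}\,\sigma(R)$, and the deficit has not decreased.

**Step 4. Conclusion.** Suppose a pair of families has deficit $e>0$. Consider all pairs of subfamilies with deficit $\ge e$. Along a decreasing sequence, $|\cdot|$ and $\mu$ converge to their values on the intersection, while $|W|$ can only drop. So the intersection still has deficit $\ge e$.

By right continuity, nested families with equal $|\cdot|$ coincide. Hence every chain has a lower bound, and Zorn's lemma gives a minimal pair. Its members are stable by Step 2, and this contradicts Step 3. ∎

## 3. Bicanonical Forms

Let $X$ have maximal Albanese dimension, and let $Y\subset A=\mathrm{Alb}(X)$ be its image. Write $X=\tilde X/H$, where $\tilde X\to Y$ is Galois with group $G$.

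Fix irreducible constituents $\rho_1,\dots,\rho_r$ of $\mathbb C[G/H]$. Let $K_0=A$, and let $K_i$ be the identity component of $K_{i-1}\cap K(\rho_i)$. Assume that the $K_i$ strictly decrease. Let $Y_i$ be the image of $Y$ in $B_i=A/K_i$, and put $k_i=\dim Y_i-\dim Y_{i-1}$. Let $T_i\to Y_i$ be the Stein factorization of $\tilde X\to Y_i$. It is Galois, with group $G_i$ a quotient of $G$. Let $H_i$ be the image of $H$ in $G_i$.

By Lemma 1.4, after enlarging $\tilde X$, there are torsion points $Q_i\in\hat A$ such that $\bar\rho_i=\rho_i\otimes Q_i^{-1}$ is a representation of $G_i$. Fix an invariant Hermitian product on $\rho_i$ and an $H$-invariant unit vector $v_i$. The action on $v_i$ shows that $Q_i|_H$ factors through $H_i$. Put $H'=H\cap\bigcap_i\ker Q_i$. Then $X'=\tilde X/H'$ is an étale cover of $X$.

For a tower $S_r\to\dots\to S_0=\{\mathrm{pt}\}$ of varieties or groups, put
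$$Z(S)=\{(s,s_1,\dots,s_r)\in S_r\times S_1\times\dots\times S_r\mid s\text{ and }s_i\text{ have the same image in }S_{i-1}\}.$$
For varieties we take the main component. There is a diagonal copy of $S_r$ in $Z(S)$. For finite groups and surjective maps, $|Z(S)|=|S_r|^2$.

The variety $Z(T)$ is a Galois cover, with group $Z(G)$, of the subvariety $Z(Y)$ of the abelian variety $Z(B)$. Let $\xi$ be the character $\prod_i Q_i(h_i)Q_i(h)^{-1}$ of $Z(H)$. It is trivial on $Z(H')$ and on the diagonal.

**Lemma 3.1.** *Let $T'_i=T_i/H'$, and let $M$ be a line bundle pulled back from $Z(B)$. A regular $M$-valued top form on $Z(T')$ restricts on the diagonal to a regular section of $\omega_{T'_r}^2\otimes M$.*

*Proof.* Fix a prime divisor on a model of $T'_r$. Its valuation restricts on each $\mathbb C(T'_i)$ to a divisorial or trivial one. Choose smooth models over the $B_i$ on which all its centres have codimension at most one. Then every map of the tower is flat at the image of a general point of the divisor.

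Near the corresponding diagonal point, $Z(T')$ is thus a reduced local complete intersection. Its dualizing sheaf is the tensor product of $\omega_{T'_r}$ and the sheaves $\omega_{T'_i/T'_{i-1}}$, and so restricts to $\omega_{T'_r}^2$ on the diagonal. Regular forms are sections of the dualizing sheaf. ∎

**Theorem 3.2.** *Let $\Theta$ be a nondegenerate representation of $Z(G)$. Let $\ell\in\Theta^*$ satisfy $\ell\circ h=\xi(h)\ell$ for all $h\in Z(H)$. Let $t$ be the dimension of the span of the translates of $\ell$ under the diagonal $G_r$. Then, for $b:X\to B_r$,*
$$h_b(\omega_X^2)\ \ge\ 2^{\dim Y_r}\,\frac{t}{\sqrt{\dim\Theta}}.$$

*Proof.* **Step 1. Notation.** Choose quotients $B_l\to A_l$ such that $B_l\to B_{l-1}\times A_l$ is an isogeny. Put $\mathbf A=\prod A_l$ and $g=\dim\mathbf A=\dim B_r$.

Let $\Omega_0$ be an algebraic closure of the function field of $\hat{\mathbf A}\times\hat{\mathbf A}$. Let $\mathcal P_l,\mathcal P'_l\in\hat A_l(\Omega_0)$ be the components of the generic point. Let $\Omega$ be an algebraic closure of $\Omega_0(T_r)$, and let $\Omega_l$ be the algebraic closure of $\Omega_0(T_l)$ in $\Omega$.

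Let $d$ be a large power of a fixed large prime, and put $n_l=d^{2\dim A_l}$. Multiplication by $d$ on $A_l$ induces a cover of $Y_l$. Embed its function field $\mathbb F_l$ in $\Omega_l$. In $\mathbb F_l$ choose a transcendence basis of $\Omega_l/\Omega_{l-1}$ consisting of ratios of sections of a fixed symmetric very ample bundle on $A_l$. Let $C_l$ be the set of squarefree monomials in this basis.

Fix rational generators of $\omega_{Y_l/Y_{l-1}}$ and of the Poincaré bundle on $Y_l\times\hat A_l$. The elements of $\hat A_l[d]$ become trivial over $\mathbb F_l$. These choices turn all twisted forms below into functions.

Let $Z_i$ be the generic fibre over $T_{i-1}$ of the variety with coordinates $(s,s_i,\dots,s_r)$, regarded over $\Omega_{i-1}$. Thus $Z_1=Z(T)$, and we put $Z_{r+1}=\operatorname{Spec}\Omega$. We have $Z_i=Z'_i\times T_i^\circ$, where $T_i^\circ$ is the generic fibre of $T_i\to T_{i-1}$. The map $Z'_i\to T_i^\circ$ given by $s$ has geometric generic fibre $Z_{i+1}$. For the Galois groups over the corresponding fibres formed from the $Y_l$, we have $\Gamma_i=\Gamma'_i\times\Gamma_i^\circ$ and $\Gamma_{i+1}\subset\Gamma'_i$.

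**Step 2. The inductive claim.** An *index of level $i$* is a collection $\lambda=(\alpha_l,\alpha'_l,c_l)_{l\ge i}$, with $\alpha_l,\alpha'_l\in\hat A_l[d]$ and $c_l\in C_l$. Let $M_\lambda$ be the product over $l\ge i$ of the bundles $\mathcal P_l\otimes\alpha_l$, pulled back by $s$, and $\mathcal P'_l\otimes\alpha'_l$, pulled back by $s_l$.

For a representation $\theta$ of $\Gamma_i$, evaluate the space
$$(H^0(Z_i,\omega_{Z_i}\otimes M_\lambda)\otimes\theta)^{\Gamma_i}$$
at the generic point of the diagonal and multiply by $\prod c_l$. This gives an $\Omega_{i-1}$-subspace $E_\lambda(\theta)\subset\Omega\otimes\theta$. Put $W_i(\theta)=\sum_\lambda E_\lambda(\theta)$.

We claim that for nondegenerate $\theta$ the space $W_i(\theta)$ has weights, compatible with direct sums, with the following properties.

(i) $w(E_\lambda(\theta))\le\dim\theta$ for all $\lambda$.

(ii) For every linear surjection $\theta\to\tau$, the image of $W_i(\theta)$ in $\Omega\otimes\tau$, with its quotient weights, has $\sigma\ge\dim\tau\cdot\prod_{l\ge i}2^{k_l}n_l$.

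(iii) The weights are invariant under every automorphism of $\Omega$ that preserves $\Omega_0$ and fixes $\mathbb C(T_r)$ and the $\mathbb F_l,\mathcal P_l,\mathcal P'_l$ with $l\ge i$.

For $i=r+1$ we have $W_i(\theta)=\Omega\otimes\theta$, and we take all weights equal to $1$. Assume the claim at level $i+1$.

**Step 3. Two linear series.** Let $\theta=\theta'\boxtimes\theta^\circ$ be irreducible. Both factors are nondegenerate, and so is the restriction of $\theta'$ to $\Gamma_{i+1}$. Put $F=W_{i+1}(\theta')$, and put $F'=\Omega_i\otimes\theta^\circ$ with all weights $1$. Then $W_{i+1}(\theta)=F\otimes_{\Omega_i}F'$.

Let $\lambda$ have level $i+1$ and let $\alpha\in\hat A_i[d]$. Take the invariant $\theta'$-valued top forms on $Z'_i$, twisted by $M_\lambda\otimes\mathcal P_i\otimes\alpha$. Evaluating them on the diagonal and multiplying by $\prod_{l>i}c_l$ gives an $\Omega_{i-1}$-subspace $V_{\lambda,\alpha}\subset E_\lambda(\theta')$.

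Similarly, the invariant $\theta^\circ$-valued top forms on $T_i^\circ$ twisted by $\mathcal P'_i\otimes\alpha$ give $V'_\alpha\subset F'$. Put $V=\sum V_{\lambda,\alpha}$ and $V'=\sum V'_\alpha$. By the Künneth formula, the spaces $E_\bullet(\theta)$ of level $i$ are the products $c\,V_{\lambda,\alpha}V'_{\alpha'}$ with $c\in C_i$.

For large $d$, the spaces $V_{\lambda,\alpha}$ with fixed $\lambda$ span $E_\lambda(\theta')$ over $\Omega_i$. Indeed, $M_\lambda$ is generic modulo line bundles pulled back from $B_i$. By Lemma 1.3, the direct image of $S(\theta')\otimes M_\lambda$ on the fibre of $B_i\to B_{i-1}$ is therefore M-regular. The points $\mathcal P_i\otimes\alpha$ become dense as $d$ grows, so Theorem 1.1.c gives generic generation.

The required size of $d$ does not depend on $\lambda$, since the $M_\lambda$ are conjugate under translations of the generic points. Likewise $V'$ spans $F'$.

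**Step 4. The new weights.** Let $(F^b,\mu_b)$ and $(F'^{b'},\mu'_{b'})$ be the Harder–Narasimhan flags and slopes of $V$ and $V'$. Give $F$ new weights, equal to $n_i/\mu_b$ on $F^b/F^{b-1}$, and do the same for $F'$. Give $W_i(\theta)\subset F\otimes F'$ the filtration induced by the product of the new weights. The construction is canonical, so (iii) holds.

To prove (i), write $\mathrm{gr}_b$ for the graded pieces with respect to $(F^b)$. We need two observations about the spaces $\mathrm{gr}_bV_{\lambda,\alpha}$, for fixed $\lambda$ and $b$.

*They are linearly independent over $\Omega_{i-1}$.* The map from $\prod_{l\ge i}\hat A_l$ to the Picard group of the generic fibre of $T_r\to T_{i-1}$ has finite kernel, of order prime to $d$. So the deck transformations of $\mathbb F_i$ extend to automorphisms of $\Omega$ fixing $\Omega_{i-1}$, $\mathbb C(T_r)$ and the $\mathbb F_l$ with $l>i$. By (iii) these preserve the flag $(F^b)$. They act on $V_{\lambda,\alpha}$ through distinct characters as $\alpha$ varies.

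*They have equal dimensions.* For $\beta\in\hat A_i[d]$, take an automorphism of $\Omega$ that fixes $\overline{\mathbb C(T_r)}$, translates $\mathcal P_i$ by $\beta$, and fixes the other generic points. It sends $V_{\lambda,\alpha}$ to $fV_{\lambda,\alpha+\beta}$. Here $f\in\Omega_i^*$ compares two trivializations of $\mathcal P_i\otimes\beta$, and is independent of $\lambda$ and $\alpha$. By (iii) this automorphism also preserves the flag.

Semistability now gives
$$n_i\dim\mathrm{gr}_bV_{\lambda,\alpha}\le\mu_b\,w(\mathrm{gr}_bE_\lambda(\theta')),$$
with the old weights on the right. Dividing by $\mu_b$ and summing over $b$, we see that the sum of the new weights of $V_{\lambda,\alpha}$ is at most $w(E_\lambda(\theta'))\le\dim\theta'$. In the same way, that of $V'_{\alpha'}$ is at most $\dim\theta^\circ$. Since $cV_{\lambda,\alpha}V'_{\alpha'}$ receives a filtered surjection from the tensor product, (i) follows.

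**Step 5. Proof of (ii).** Let $\theta=\bigoplus\theta_j$ with $\theta_j$ irreducible, and use the notation above for each summand. Let $R$ be the image of $W_{i+1}(\theta)$ in $\Omega\otimes\tau$, with the old weights.

Order the triples $\gamma=(j,b,b')$ by increasing new weight $u_\gamma=n_i^2/(\mu_{j,b}\,\mu'_{j,b'})$. Filter $R$ by the partial sums of the images of $F_j^b\otimes F_j'^{b'}$. Each graded piece $R_\gamma$ is a quotient of $\mathrm{gr}_bF_j\otimes\mathrm{gr}_{b'}F'_j$. By (∗), $\sum\sigma(R_\gamma)\ge\sigma(R)$.

Let $\overline W\subset R$ be the image of $W_i(\theta)$. By Theorem 2.1, its $\gamma$-th graded piece has dimension at least $2^{k_i}\sqrt{\mu_{j,b}\,\mu'_{j,b'}}\,\sigma(R_\gamma)$. An element of $W_i(\theta)$ of weight at most $u$ maps into the partial sum over $u_\gamma\le u$. Hence
$$\sigma(\overline W)\ge\sum_\gamma\sqrt{u_\gamma}\ 2^{k_i}\sqrt{\mu_{j,b}\,\mu'_{j,b'}}\ \sigma(R_\gamma)\ge2^{k_i}n_i\,\sigma(R).$$
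This proves the claim.

**Step 6. Conclusion.** The spaces $E_\lambda(\Theta)$ span $W_1(\Theta)$, so by (i) all its weights are at most $\dim\Theta$. Let $\Theta\to\tau$ be dual to the span of the diagonal translates of $\ell$.

The elements of $W_1(\Theta)$ are equivariant for the diagonal $G_r$. So such an element vanishes in $\Omega\otimes\tau$ as soon as it is killed by $\ell$. By (ii),
$$\dim_{\Omega_0}\ell(W_1(\Theta))\ge2^{\dim Y_r}d^{2g}\,t/\sqrt{\dim\Theta}.$$

Applying $\ell$ to an invariant $\Theta$-valued form gives a regular form that descends to $Z(T')$ and is invariant under the diagonal $H$. By Lemma 3.1, its restriction to the diagonal is a twisted bicanonical form on $T'_r$.

Wedging with a translation invariant form on $A$ of degree $\dim K_r$ that is nonzero on $K_r$ embeds the pull-back of $\omega_{T'_r}$ in $\omega_{X'}$, as in [CH1]. We obtain an $H$-invariant twisted bicanonical form on $X'$, which descends to $X$.

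Finally, clear the denominators of the $c_l$. This embeds $\ell(W_1(\Theta))$ in $H^0(X_d,\omega_{X_d}^2\otimes\mathcal P\otimes L)$. Here $X_d$ is formed with respect to $X\to\mathbf A$, the point $\mathcal P=\bigotimes(\mathcal P_l\otimes\mathcal P'_l)$ is generic in $\hat{\mathbf A}$, and $L$ is a fixed symmetric very ample bundle on the covering copy of $\mathbf A$. Apply Lemma 1.5 and let $d\to\infty$. ∎

## 4. Proof of the Main Theorem

Keep the notation of §3. The group $Z(G)$ acts on $\mathbb E=\bigotimes_i\mathrm{End}(\bar\rho_i)$ by $\phi_i\mapsto\bar\rho_i(g)\phi_i\bar\rho_i(g_i)^{-1}$. The functional $\ell_0=\prod\langle\phi_iv_i,v_i\rangle$ transforms under $Z(H)$ by $\xi$. It is nonzero on the vector $\mathbf 1=\bigotimes\mathrm{id}$, which is fixed by the diagonal.

Choose an irreducible summand $\Theta$ of the representation generated by $\mathbf 1$ such that $\ell_0|_\Theta\ne0$. The component $u$ of $\mathbf 1$ in $\Theta$ is nonzero and is fixed by the diagonal.

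**Lemma 4.1.** *$\Theta$ is nondegenerate.*

*Proof.* Let $D\subset Y_i$ be a branch divisor of $\bar\rho_i$ that dominates $Y_{i-1}$. Let $g\in G_r$ generate an inertia group over its preimage, and let $g_l$ be the image of $g$ in $G_l$. Then $g_l=1$ for $l<i$.

Let $g^{(i)}\in Z(G)$ have component $g_i$ in the place of $s_i$ and $1$ elsewhere. The conjugates of $g_i$ have no common fixed vector in $\bar\rho_i$, by irreducibility. So the diagonal conjugates of $g^{(i)}$ have no common fixed vector in $\mathbb E$. As $g^{(i)}$ is the local monodromy around the divisor $\{s_i\in D\}$ of $Z(Y)$, the representation $\Theta$ ramifies along this divisor.

Next consider the divisor on which $s$ maps into $D$. Take a small loop around it on which $s_l$ is the image of $s$ for $l>i$, while $s_l$ stays away from the branch locus for $l\le i$. Its monodromy is
$$(g,1,\dots,1,g_{i+1},\dots,g_r)=\mathrm{diag}(g)\,(g^{(i)})^{-1}.$$
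If $\Theta$ were unramified there, all diagonal conjugates of $g^{(i)}$ would fix $u$. This is impossible.

Thus $K(\Theta)$ preserves both divisors. We show by induction on $i$ that its images in $B_i$ under $s$ and $s_i$ vanish. By induction they lie in $K_{i-1}/K_i$. They preserve $Y_i$ and all the divisors $D$ above. The other branch divisors of $\bar\rho_i$ are invariant under $K_{i-1}/K_i$ anyway. By the definition of $K_i$, both images vanish. Hence $K(\Theta)=0$. ∎

**Lemma 4.2.** *Let $N_r\to\dots\to N_0=1$ be surjections of finite groups. Every irreducible representation $\Psi$ of $Z(N)$ contains a vector whose diagonal orbit spans a space of dimension at least $\sqrt{\dim\Psi}$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Write $Z(N)=Z'\times N_1$ and $\Psi=\theta'\boxtimes\theta^\circ$. The kernel $Z''$ of $Z'\to N_1$ is the group attached to the shorter tower of the groups $\ker(N_i\to N_1)$. Moreover $Z'$ is generated by $Z''$ and the diagonal.

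By Clifford's theorem, $\theta'=\bigoplus_{\nu=1}^ag_\nu\psi$, where $\psi$ is irreducible for $Z''$ and the $g_\nu$ are diagonal. By induction, some $y\in\psi$ generates under the diagonal of $Z''$ a subspace $U$ with $\dim U\ge\sqrt{\dim\psi}$.

Take any nonzero $y^\circ\in\theta^\circ$. The diagonal orbit of $y\otimes y^\circ$ spans a space containing all the subspaces $gU\otimes gy^\circ$. Those with $g=g_\nu$ are independent. So are those for which the vectors $gy^\circ$ form a basis of $\theta^\circ$. The span therefore has dimension at least $\max(a,\dim\theta^\circ)\dim U\ge\sqrt{\dim\Psi}$. ∎

Let $D_1,\dots,D_e$ be the branch divisors of $X\to Y$. Let $K^{(j)}$ be the largest abelian subvariety preserving $Y,D_1,\dots,D_j$, and put $\kappa'=\dim Y/K^{(e)}$. The components of the general fibre of $X\to Y/K^{(e)}$ are birational to abelian varieties. So $\kappa'\ge\kappa$ by easy addition. From now on $\kappa>0$.

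**Lemma 4.3.** *Some irreducible constituent $\rho$ of $\mathbb C[G/H]$ satisfies $\dim Y/K(\rho)>\kappa/2$.*

*Proof.* Put $c_j=\dim K^{(j-1)}/K^{(j)}$, so that $\sum c_j\le\kappa'$. Intersecting $K(\rho)$ with the $K^{(j)}$ shows that $f(\rho)=\dim K(\rho)/K^{(e)}$ is at most the sum of the $c_j$ over those $D_j$ along which $\rho$ is unramified.

Let $I_j$ be the normal subgroup generated by inertia over $D_j$. The constituents unramified along $D_j$ span a subspace of dimension $[G:HI_j]\le\frac12[G:H]$. So the average of $f$, weighted by the dimensions of the isotypic components, is at most $\frac12\sum c_j$.

The trivial representation has $f=\sum c_j$. Hence some $\rho$ has $f(\rho)<\kappa'/2$, whether or not $\sum c_j$ vanishes. Finally $\dim Y/K(\rho)=\kappa'-f(\rho)$. ∎

*Proof of the Main Theorem.*

**Part (a).** Take $r=1$ and $\rho_1$ as in Lemma 4.3. Then $\Theta=\mathrm{End}(\bar\rho_1)$. If the vectors $gv_1$ form a basis of $\bar\rho_1$, the corresponding translates of $\ell_0$ are independent. So $t\ge\dim\rho_1=\sqrt{\dim\Theta}$, and Theorem 3.2 gives
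$$P_2(X)\ge h_b(\omega_X^2)\ge2^{\dim Y_1}\ge2^{\lfloor\kappa/2\rfloor+1}.$$

**Part (b).** Choose the $\rho_i$ successively until $K_r=K^{(e)}$, so that $\dim Y_r\ge\kappa$. Let $N$ be the normalizer of $H$ in $G$, and let $N_i$ be its image in $G_i$. Then $[G:N]=\delta$.

The $\xi$-eigenspace of $Z(H)$ in $\Theta^*$ is nonzero and is stable under $Z(N)$. Let $\Psi$ be an irreducible $Z(N)$-subrepresentation of it. By Frobenius reciprocity,
$$\dim\Theta\le[Z(G):Z(N)]\dim\Psi\le\delta^2\dim\Psi.$$
Lemma 4.2 gives $\ell\in\Psi$ with $t\ge\sqrt{\dim\Theta}/\delta$. By Theorem 3.2, $h_b(\omega_X^2)\ge2^\kappa/\delta$.

If $\chi(\omega_X)>0$, then $H^0(\omega_X\otimes P)\ne0$ for general $P\in\hat A$. By Lemma 1.4, some constituent has $K(\rho)=0$. The argument of (a) then gives $h_b(\omega_X^2)\ge2^{\dim X}$, with $b$ the Albanese map.

Now let $m=2j$, and let $b:X\to B$ be the map used in either case. Apply Lemma 1.6 to $U=H^0(X_d,\omega_{X_d}^2\otimes P)$ with $P$ very general. For the $x_i$, take $\dim b(X)$ ratios of sections of a fixed symmetric very ample bundle on the covering copy of $B$. By Lemma 1.5,
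$$P_m(X)\ge h_b(\omega_X^{m})\ge j^{\dim b(X)}h_b(\omega_X^2).$$
This proves (b).

**Part (c).** We use induction on $\dim X$. The bound $P_m\ge1$ for $\kappa=0$ holds because $\omega_X$ is effective. For $\kappa>0$, take $r=1$ and $\rho_1$ as in Lemma 4.3. Put $B=B_1$, $g=\dim B$, $k=\dim Y_1>0$ and $T=T'_1$.

The group $H/H'$ acts faithfully on $T$ over $Y_1$. The general fibre $F$ of $f:X'\to T$ has maximal Albanese dimension and $\kappa(F)\ge\kappa-k$. By induction it suffices to prove
$$P_m(X)\ge(m-1)^kP_m(F).$$

Choose equivariant smooth models on which every divisor of $X'$ whose image in $T$ has codimension at least two is exceptional over a smooth model mapping to $B$ [V, Lemma 7.3]. Make the base change by multiplication by a large prime $d$ on $B$, and keep the notation $X'\to T$. Let $L$ be a fixed symmetric very ample bundle on the covering copy of $B$, and let $P\in\hat B$ be very general.

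By Lemma 1.3 and Theorem 1.1.c, all twists of $S(\bar\rho_1)$ have nonzero sections. Pairing with $v_1$, we obtain a subspace $U\subset H^0(T,\omega_T\otimes P)$ with $\dim U\ge d^{2g}$, on which $H/H'$ acts by a character $\psi$.

The sheaf $f_*\omega_{X'/T}^m$ is weakly positive [V, Theorem III], and $L$ is big on $T$. So there are $\nu>0$ and an invariant effective exceptional divisor $E$ such that the restriction of
$$|\nu(mK_{X'/T}+L+mE)|$$
to $F$ contains all products of $\nu$ sections of $mK_F$. Let $\mathcal J$ be the multiplier ideal of this system with coefficient $(m-1)/(m\nu)$. Then $\mathcal J|_F$ contains the base ideal of $|mK_F|$. Put
$$D=K_{X'}+(m-1)(K_{X'/T}+E)+(k+1)L.$$

By Theorem 1.2, applied on a log resolution, the direct image of $\mathcal O(D)\otimes\mathcal J$ on $B$ is $0$-regular with respect to $L$. Hence it is globally generated (compare [Ko1, §3]). So $H^0(D)$ spans the $m$-canonical forms of the generic fibre of $f$ over the function field of the image of $T$ in $B$.

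The group $H/H'$ acts trivially on this field and faithfully on $\mathbb C(T)$. By Hilbert's Theorem 90, the $\psi^{1-m}$-eigenspace of $H^0(D)$ therefore contains $P_m(F)$ sections that are independent over $\mathbb C(T)$.

Multiply these sections by the products of Lemma 1.6, formed from $U$ with $j=m-1$ and $k$ ratios of sections of $L$. We obtain $(m-1)^kP_m(F)\,d^{2g}$ independent invariant sections. As $E$ is exceptional, they descend to sections of $\omega_{X_d}^m\otimes P^{m-1}\otimes L^c$, with $c$ independent of $d$. Lemma 1.5 completes the proof. ∎

**Example 4.4** (compare [HP, CH2]). Let $(B,\vartheta)$ be a principally polarized abelian variety of dimension $\kappa$. Let $Z\to B$ be a double cover branched along a smooth divisor $D\in|2\vartheta|$. Let $E$ be any abelian variety of positive dimension. Put $X=(Z\times E)/(\mathbb Z/2)$, where the group acts by the covering involution on $Z$ and by a nonzero translation on $E$.

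Then $q(X)=\dim X$, $\kappa(X)=\kappa$, and the Albanese map has degree two. For all $m\ge2$,
$$P_m(X)=h^0(B,\lfloor m/2\rfloor D)=(2\lfloor m/2\rfloor)^\kappa .$$
So (b) is optimal for $\delta=1$, and (c) is optimal for odd $m$.
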